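\documentclass[3p,square,11pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\dd}{{\rm d}}
\newcommand{\BMO}{{\rm BMO}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\journal{}
\begin{document}
\begin{frontmatter}

\title{Necessary and sufficient conditions for global solvability of multi-dimensional BSDEs with sub-quadratic and diagonally quadratic generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scalar backward stochastic differential equation (BSDE) with a sub-quadratic generator and a bounded terminal value is solvable on any time interval. For systems, the known global results need structural assumptions, and we determine which structure is necessary. To a locally Lipschitz generator $g(z)$, positively homogeneous of degree $\alpha\in(1,2)$, we attach the set of unit vectors $\nu$ such that $\nu\cdot g(z)\le0$ whenever $\nu^\top z=0$. We first prove that bounded solutions exist for all bounded terminal values and all lower order terms $f(t,y)$ of Osgood growth if and only if this set positively spans the state space. If its convex hull misses the origin, then no generator with principal part $g$ is globally solvable. Next, for $\alpha\in(1,2]$, we show that a diagonal part of growth $|z^i|^\alpha$ tolerates every coupling of concave growth $\psi(|z|)$ if and only if $\int^\infty r^{1-\alpha}\psi(r)^{-1}\dd r=\infty$. In particular, a diagonally quadratic system with a Lipschitz coupling can have no bounded solution. Without any structure, the growth $|z|h(|z|)$ guarantees solvability if and only if $\int^\infty r^{-1}h(r)^{-2}\dd r=\infty$. As an application, the cyclic system $g^i(z)=|z^{i+1}|^\alpha$, $\alpha\in(1,2)$, is globally solvable with two equations, and is not with three or more.
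\end{abstract}

\begin{keyword}
Multi-dimensional backward stochastic differential equation \sep Sub-quadratic growth \sep Diagonally quadratic generator \sep Global solvability \sep Positive spanning set \sep Blow-up.

\MSC[2020] 60H10
\end{keyword}

\end{frontmatter}

\section{Notations and introduction}
\label{sec:1}

Throughout, $T>0$ is a given horizon, and $n\ge2$ and $d\ge1$ are integers. The process $B$ is a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\F,\PP)$. Its augmented filtration is $(\F_t)$, and $\E_t:=\E[\,\cdot\,|\F_t]$.

The rows of $z\in\R^{n\times d}$ are $z^1,\dots,z^n$, and $|z|$ is its Euclidean norm. We write $\Sph$ for the unit sphere of $\R^n$ and $D(c,\rho)$ for the closed ball with center $c$ and radius $\rho$. A set \emph{positively spans} $\R^n$ if each vector is a nonnegative combination of its elements. Equivalently, it lies in no half-space $\{\nu:\nu\cdot e\le0\}$ with $e\in\Sph$. The letter $C$ denotes positive constants which may change from line to line.

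For $p\ge1$, the space $\s^p$ consists of the continuous adapted processes $Y$ with $\E[\sup_t|Y_t|^p]<\infty$. The space $\BMO$ consists of the progressively measurable processes $Z$ with
$$
\|Z\|_{\BMO}^2:=\sup_\tau\Big\|\E_\tau\int_\tau^T|Z_s|^2\dd s\Big\|_\infty<\infty ,
$$
where $\tau$ runs over the stopping times. If $b\in\BMO$ takes values in $\R^d$, then the stochastic exponential of $\int b\cdot\dd B$ defines a probability $\PP^b\sim\PP$ under which $B-\int b\,\dd s$ is a Brownian motion, and the $\BMO$ norms computed under $\PP$ and $\PP^b$ are equivalent \cite[Theorems 2.3 and 3.6]{Kaz}. Expectation under $\PP^b$ is written $\E^b$.

Our object is the $\R^n$-valued equation
\begin{equation}\label{eq:1.1}
Y_t=\xi+\int_t^TG(s,Y_s,Z_s)\dd s-\int_t^TZ_s\dd B_s,\qquad t\in[0,T],
\end{equation}
called BSDE$(\xi,G)$. A \emph{generator} $G(\omega,t,y,z)$ is always progressively measurable, and is bounded and Lipschitz on bounded sets of $(y,z)$, uniformly in $(\omega,t)$. A \emph{bounded solution} is a solution with $Y$ bounded and $Z\in\BMO$. We call $G$ \emph{globally solvable} if \eqref{eq:1.1} has a bounded solution on $[0,T]$ for every bounded $\F_T$-measurable $\xi$. We review what is known under the growth condition
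\begin{equation}\label{eq:1.2}
|G(\omega,t,y,z)|\le\gamma\left(1+|y|+|z|^\alpha\right).
\end{equation}

Consider first a single equation. Then \eqref{eq:1.2} with $\alpha\le2$ is enough for global solvability, by Kobylanski \cite{Kob}, and Lepeltier and San Mart\'in \cite{LSM} allowed an Osgood growth in $y$. Unbounded terminal values were treated by Briand and Hu \cite{BH06,BH08} for $\alpha=2$ and by Fan and Hu \cite{FH} for $\alpha\in(1,2)$. The latter paper rests on an a priori estimate of the form
\begin{equation}\label{eq:1.3}
\exp\big(\eps|Y_t|^{2/\alpha^*}\big)\le C\,\E_t\exp\big(\mu|\xi|^{2/\alpha^*}\big),\qquad\alpha^*:=\frac\alpha{\alpha-1},
\end{equation}
which uses nothing about $G$ except its growth. A survey of the scalar theory is given in \cite{FHTs}.

Secondly, systems with Lipschitz generators are globally solvable by Pardoux and Peng \cite{PP}. Bahlali \cite{Bah} and Bahlali, Essaky and Hassani \cite{BEH} weakened this assumption, and reached generators which grow like $|z|\sqrt{\ln|z|}$.

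Thirdly, for systems with $\alpha=2$, solvability is one of the problems listed by Peng \cite{Peng}. Tevzadze \cite{Tev} solved it for small data, and Frei and dos Reis \cite{FdR} found a system without a solution. Global results are known under two main kinds of structure. The first is a one-sided bound on $\nu\cdot G$ for $\nu$ in a positively spanning set. This is the a priori boundedness condition of Xing and \v Zitkovi\'c \cite{XZ}, which goes back to Bensoussan and Frehse \cite{BF} and was used in the non-Markovian case by Jackson and \v Zitkovi\'c \cite{JZ}. The second is the diagonally quadratic structure of Hu and Tang \cite{HT}, where $G^i$ is quadratic in $z^i$ only. Their global theorem requires the coupling through the other rows to be bounded in $z$. Tang and Yang \cite{TY} allowed it a logarithmic growth, and Fan, Hu and Tang \cite{FHT23} a sub-quadratic growth when the diagonal part is strictly quadratic. See \cite{FHT26} for recent work on unbounded data, and \cite{Wang} for existence and non-uniqueness in a family of two-player games.

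Finally, systems with $\alpha\in(1,2)$ are always solvable on a short interval, under the natural local Lipschitz condition, by Cheridito and Nam \cite{CN} and Hu and Tang \cite{HT}. The global theorems borrow the structural assumptions of the quadratic case. The example in \cite{FdR} relies on quadratic growth, so it does not tell whether these assumptions are needed. We know of no earlier necessary condition for the global solvability of a sub-quadratic system.

In this paper we show that the known structures are, in a precise sense, necessary. For a positively homogeneous $g(z)$ of degree $\alpha\in(1,2)$, let
$$
\ncal(g):=\big\{\nu\in\Sph:\ \nu\cdot g(z)\le0\ \text{ whenever }\nu^\top z=0\big\}.
$$
These are the directions in which $\nu\cdot Y$ obeys the scalar maximum principle. We obtain three results.
\begin{enumerate}
\item The generator $g(z)+f(t,y)$ is globally solvable for every $f$ of Osgood growth if and only if $\ncal(g)$ positively spans $\R^n$. If the origin is outside the convex hull of $\ncal(g)$, then neither $g$ nor any lower order perturbation of it is globally solvable. For $n=2$, the generator $g$ itself is globally solvable exactly when the origin is in this convex hull (Theorem \ref{thm:4.1}).
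\item For $\alpha\in(1,2]$, the bound $|G^i|\le\gamma(1+|y|+|z^i|^\alpha+\psi(|z|))$ guarantees global solvability if and only if $\int^\infty r^{1-\alpha}\psi(r)^{-1}\dd r=\infty$ (Theorem \ref{thm:5.1}). For $\psi(r)\sim r^\beta$ this reads $\alpha+\beta\le2$.
\item The bound $|G|\le\gamma(1+|y|+|z|h(|z|))$ guarantees global solvability if and only if $\int^\infty r^{-1}h(r)^{-2}\dd r=\infty$ (Theorem \ref{thm:6.1}).
\end{enumerate}
Thus the theorem of Fan and Hu has no counterpart for general systems, for any $\alpha>1$, even with bounded data. The sufficiency proofs follow familiar lines, and the main contribution is necessity.

Section \ref{sec:2} explains the method and proves two propositions on which the counterexamples rest. Section \ref{sec:3} contains the existence results, and Section \ref{sec:4} their converses. Section \ref{sec:5} treats diagonal generators with a coupling, and Section \ref{sec:6} generators without structure. Section \ref{sec:7} applies the criteria to explicit systems.

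\section{The whole idea}
\label{sec:2}

Since the terminal value is arbitrary, we may read \eqref{eq:1.1} forward in time,
\begin{equation}\label{eq:2.1}
\dd Y_t=-G(t,Y_t,Z_t)\dd t+Z_t\dd B_t ,
\end{equation}
and regard $Z$ as a control. A priori bounds fail if we can bring $Y$ from arbitrarily far away into a fixed ball, within a fixed time and with probability one.

Let $\nu:=(Y-c)/|Y-c|$ for a point $c$. If $\nu^\top Z=0$, then It\^o's formula gives
$$
\dd|Y_t-c|=-\Big(\nu\cdot G(t,Y_t,Z_t)-\frac{|Z_t|^2}{2|Y_t-c|}\Big)\dd t ,
$$
with no martingale part. Suppose that $G=g$ is homogeneous of degree $\alpha>1$ and that $\nu\notin\ncal(g)$. Then a control of size $\rho$ makes $Y$ cross a large sphere of radius $\rho$ at a speed of order $\rho^\alpha$, and $\int^\infty\rho^{-\alpha}\dd\rho<\infty$. The tangency condition $\nu^\top z=0$ is known from invariant regions for parabolic systems \cite{CCS} and from viability for BSDEs \cite{BQR}. The motion of reachable sets by such a normal velocity is the subject of Soner and Touzi \cite{ST}.

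The noise moves $Y$ along the sphere, so it may reach the directions in $\ncal(g)$, where it cannot be pushed inward. We avoid these directions by moving the center. If $y\in D(c',\rho')\setminus D(c,\rho)$ is written as $y=c+(\rho+s)\nu$ with $\nu\in\Sph$ and $s>0$, then $\rho+s=\nu\cdot(y-c)$, and hence
\begin{equation}\label{eq:2.2}
0<s\le\nu\cdot(c'-c)+\rho'-\rho .
\end{equation}
For balls inscribed in a thin cone with axis $e$, only the directions close to the hemisphere $\{\nu\cdot e\ge0\}$ occur. This is why hemispheres, and hence positively spanning sets, decide the question.

\begin{dfn}\label{dfn:2.1}
(i) Let $S,S'$ be bounded Borel subsets of $\R^n$. We say that $S'$ \emph{can be steered into $S$ within time $u$} if the following holds. For each stopping time $\sigma\le T-u$ and each $\F_\sigma$-measurable $\eta$ with values in $S'$, there are a stopping time $\tau\in[\sigma,\sigma+u]$ and bounded progressively measurable processes $Y,Z$ which satisfy \eqref{eq:2.1} on $[\sigma,\tau]$, with $Y_\sigma=\eta$ and $Y_\tau\in S$.

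(ii) A bounded terminal value $\xi$ is \emph{explosive} for $G$ if BSDE$(\xi,G)$ has a solution $(Y,Z)$ on $[T/2,T]$ such that $\E|Y_{T/2}|=\infty$, while $Y$ and $Z$ are bounded on each member of a countable partition $(\Omega_j)\subset\F_{T/2}$ of $\Omega$.
\end{dfn}

Steering can be iterated, and then the times add up. If two sets can be steered into $S$ within time $u$, so can their union.

\begin{pro}\label{pro:2.2}
(i) Assume that $|G(\omega,t,y,0)|\le C(1+|y|)$. Let $(S_k)$ be bounded Borel sets with unbounded union, such that $S_{k+1}$ can be steered into $S_k$ within time $u_k$, where $\sum u_k<\infty$. Then $G$ has an explosive terminal value.

(ii) If $\xi$ is explosive, then the number of bounded solutions of BSDE$(\xi,G)$ on $[T/2,T]$ is zero or infinite. The same is true of the solutions with $Y$ in $\s^p$, of those with $Y$ of class (D), and of those with $\E\exp(\mu\sup_t|Y_t|^{2/\alpha^*})<\infty$ for all $\mu>0$.

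(iii) Let $\xi$ be explosive and $G=G(z)$. There is an $\F_{T/2}$-measurable $N\ge1$ with the following property. If $\tilde G$ is obtained from $G$ by truncating each entry of $z$ at $\pm N$ for $t\ge T/2$, then BSDE$(\xi,\tilde G)$ has no solution with $Y\in\bigcup_{p>1}\s^p$.
\end{pro}

\begin{proof}
(i) After discarding finitely many sets, we have $\sum_{k\ge0}u_k\le T/2$. Take a partition $(\Omega_j)_{j\ge1}\subset\F_{T/2}$ with $\PP(\Omega_j)=2^{-j}$, and points $y_j\in\bigcup_kS_k$ with $|y_j|\ge2^j$. On $\Omega_j$, start from $y_j$ at time $T/2$, steer into $S_0$, and then use $Z=0$ until $T$. By Gronwall's inequality, $\xi:=Y_T$ is bounded independently of $j$.

(ii) Let $(\bar Y,\bar Z)$ be a solution in one of these classes. Since $\bar Y_{T/2}$ is integrable, there are infinitely many $j$ with $\PP(\Omega_j\cap\{\bar Y_{T/2}\ne Y_{T/2}\})>0$. For these $j$, the pairs ${\bf 1}_{\Omega_j}(Y,Z)+{\bf 1}_{\Omega_j^c}(\bar Y,\bar Z)$ are distinct solutions in the same class.

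(iii) On $\Omega_j$, let $N$ be a constant which bounds $|Z|$. Then $(Y,Z)$ solves BSDE$(\xi,\tilde G)$ on $[T/2,T]$, and the generator ${\bf 1}_{\Omega_j}\tilde G$ is uniformly Lipschitz there. For such a generator and $p>1$, at most one solution has its first component in $\s^p$ \cite[Lemma 3.1 and Theorem 4.2]{BDH}. A solution with $\bar Y\in\s^p$ would therefore satisfy $\bar Y_{T/2}=Y_{T/2}$ on every $\Omega_j$. This contradicts $\E|Y_{T/2}|=\infty$.
\end{proof}

The next proposition carries out one crossing of a sphere. The control is explicit, so no continuous dependence on the direction is needed.

\begin{pro}\label{pro:2.3}
Let $c\in\R^n$, $\delta\in(0,1]$ and $\rho,r,V>0$, with $V\ge2r^2/\rho$. Let $\Sigma\subset\Sph$ be closed, and let $\nu\mapsto z_\nu$ be a Borel map on $\Sigma$ with $\nu^\top z_\nu=0$ and $|z_\nu|=r$. Assume that
\begin{equation}\label{eq:2.3}
\nu\cdot G(\omega,t,y,z)\ge V\quad\text{and}\quad|G(\omega,t,y,z)|\le V/\delta
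\end{equation}
whenever $\nu\in\Sigma$, $|y-c|\le2\rho$ and $|z-z_\nu|\le\delta r$. Then the set
$$
\big\{c+(\rho+s)\nu:\ \nu\in\Sigma,\ 0\le s\le\delta^2\rho/250\big\}
$$
can be steered into $D(c,\rho)$ within time $\rho/V$, with $r\le|Z|\le2r$. Here $G$ may also depend measurably on the initial direction $\nu$.
\end{pro}

\begin{proof}
Let $Y_\sigma=c+(\rho+s)\nu$, where $\nu$ and $s$ are $\F_\sigma$-measurable. For $t\ge\sigma$, set
$$
M_t:=\frac{z_\nu(B_t-B_\sigma)}\rho,\qquad x_t:=\frac{V(t-\sigma)}\rho,\qquad Z_t:=z_\nu-2\nu M_t^\top z_\nu .
$$
Put $\eta:=\delta/5$, and let $\tau$ be the first time when $|M_t|=\eta$ or $x_t=2\eta^2$. Then $\tau\le\sigma+\rho/V$. On $[\sigma,\tau]$ we have $\nu\cdot M_t=0$, $|Z_t|\ge r$ and $|Z_t-z_\nu|\le2\eta r\le\delta r$.

With $Z$ given, \eqref{eq:2.1} is a pathwise ordinary differential equation. By It\^o's formula for $|M|^2$, the process $X:=(Y-c)/\rho$ satisfies
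$$
X_t=\Big(1+\frac s\rho-|M_t|^2+\frac{r^2(t-\sigma)}{\rho^2}\Big)\nu+M_t-I_t,\qquad I_t:=\frac1\rho\int_\sigma^tG(u,Y_u,Z_u)\dd u .
$$
We have $r^2(t-\sigma)/\rho^2\le x_t/2$. As long as $t\le\tau$ and $|X|\le2$, condition \eqref{eq:2.3} gives $\nu\cdot I_t\ge x_t$ and $|I_t|\le x_t/\delta$. Therefore
$$
|X_t-\nu|\le\tfrac1{250}+\tfrac1{25}+\tfrac15+\tfrac2{25}<\tfrac12 .
$$
It follows that $Y$ exists, and these bounds hold, on the whole of $[\sigma,\tau]$.

Let $w:=|M_\tau|^2+x_\tau/2$. Then $\eta^2\le w\le2\eta^2\le2/25$, and $s/\rho\le\eta^2/10\le w/10$. Hence $0<\nu\cdot X_\tau\le1-9w/10$. The square of the component of $X_\tau$ orthogonal to $\nu$ is at most
$$
\Big(|M_\tau|+\frac{x_\tau}\delta\Big)^2\le\frac32|M_\tau|^2+\frac{3x_\tau^2}{\delta^2}\le\frac32|M_\tau|^2+\frac6{25}x_\tau\le\frac32w .
$$
So $|X_\tau|^2\le1-\frac3{10}w+\frac{81}{100}w^2\le1$, which means that $Y_\tau\in D(c,\rho)$.
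\end{proof}

\section{Existence and uniqueness of the solution}
\label{sec:3}

The following assumption covers both sub-quadratic generators, for which $q=0$, and diagonally quadratic ones.
\begin{enumerate}
\item[(H1)] $G^i(\omega,t,y,z)=q^i(\omega,t,z^i)+F^i(\omega,t,y,z)$, with $q^i(\omega,t,0)=0$ and $|F(\omega,t,0,0)|\le\gamma$. For some $\bar\alpha\in[1,2)$ and a nondecreasing function $L$, uniformly in $(\omega,t)$,
\begin{align*}
|q^i(w)-q^i(w')|&\le\gamma(1+|w|+|w'|)|w-w'|,\\
|F(y,z)-F(y',z')|&\le L(|y|\vee|y'|)|y-y'|+\gamma(1+|z|+|z'|)^{\bar\alpha-1}|z-z'| .
\end{align*}
\end{enumerate}
For the principal part and the lower order term we use two further assumptions.
\begin{enumerate}
\item[(H2)] $g:\R^{n\times d}\to\R^n$ is positively homogeneous of degree $\alpha\in(1,2]$, and
$$
|g(z)-g(z')|\le\gamma(|z|\vee|z'|)^{\alpha-1}|z-z'| .
$$
\item[(H3)] $f(\omega,t,y)$ is a generator independent of $z$, and $|f(\omega,t,y)|\le\ell(|y|)$ for a positive continuous nondecreasing function $\ell$ with $\int_1^\infty\dd r/\ell(r)=\infty$.
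\end{enumerate}
We say that $G$ \emph{has principal part} $g$ if for each $\eps>0$ there is a constant $C_\eps$ with
\begin{equation}\label{eq:3.1}
|G(\omega,t,y,z)-g(z)|\le\eps|z|^\alpha+C_\eps(1+|y|).
\end{equation}

For $g$ satisfying (H2) and $\nu\in\Sph$, define
\begin{equation}\label{eq:3.2}
a(\nu):=\max\big\{\nu\cdot g(z):\ |z|=1,\ \nu^\top z=0\big\},
\end{equation}
so that $\ncal(g)=\{a\le0\}$ and $|a|\le\gamma$. Given $\nu,\nu'\in\Sph$, there is a rotation $O$ with $O\nu=\nu'$ such that $O-I$ has operator norm $|\nu-\nu'|$. Comparing $z$ with $Oz$ shows that $a$ is $2\gamma$-Lipschitz. In particular $\ncal(g)$ is compact. The \emph{index} of $g$ is
\begin{equation}\label{eq:3.3}
\kappa(g):=\min_{e\in\Sph}\ \max_{\nu\in\ncal(g)}\nu\cdot e ,
\end{equation}
with $\kappa(g):=-\infty$ if $\ncal(g)$ is empty. Thus $\kappa(g)>0$ if and only if $\ncal(g)$ positively spans $\R^n$. By separation, $\kappa(g)\ge0$ if and only if the origin lies in the convex hull of $\ncal(g)$.

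\begin{thm}\label{thm:3.1}
Let $g$ satisfy (H2) with $\alpha<2$.

(i) If $\kappa(g)>0$, then $g+f$ is globally solvable for each $f$ satisfying (H3). For $f=0$, we have $|Y_t|\le\|\xi\|_\infty/\kappa(g)$.

(ii) If $\{a<0\}$ positively spans $\R^n$, then each generator which satisfies (H1) and has principal part $g$ is globally solvable.

(iii) If $n=2$ and $\kappa(g)=0$, then $g$ is globally solvable.

\noindent In each case the bounded solution is unique.
\end{thm}

\begin{rmk}\label{rmk:3.2}
Parts (i) and (ii) are variants of the a priori boundedness argument of \cite{XZ,JZ}. We include the short proof because these are the forms which turn out to be necessary.
\end{rmk}

We first collect the local theory. For a bounded solution on a subinterval $[t_0,T]$, put
$$
m(t):=\max_i\ \sup_{u\in[t,T]}\|Y^i_u\|_\infty .
$$

\begin{pro}\label{pro:3.3}
Let $G$ satisfy (H1).

(i) A solution with $Y$ bounded has $Z\in\BMO$. On each interval $[t_0,T]$, BSDE$(\xi,G)$ has at most one bounded solution. Hence it has none on $[0,T]$ if $\xi$ is explosive.

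(ii) Suppose that for each bounded $\xi$, the bounded solutions on the intervals $[t_0,T]$ satisfy a bound on $Y$ which is independent of $t_0$. Then $G$ is globally solvable.

(iii) Let $N>1$ and $R_0\ge1$, and let $\Delta$ be a nonnegative function with $\sum_k\Delta(N^kR)=\infty$ for all $R\ge R_0$. Suppose that for each bounded solution, $m(t)=R\ge R_0$ and $m(s)=NR$ imply $t-s\ge\Delta(R)$. Then $G$ is globally solvable.
\end{pro}

\begin{proof}
(i) If $Y$ is bounded, then $|G^j|\le2\gamma|Z^j|^2+C(1+|Z|^{\bar\alpha})$. With $K:=4\gamma+2$, the drift of the bounded process $\sum_j\cosh(KY^j)$ is at least
$$
|Z|^2-C(1+|Z|^{\bar\alpha})\ge\tfrac12|Z|^2-C .
$$
After localization, this gives $Z\in\BMO$.

Let $(\hat Y,\hat Z)$ be the difference of two bounded solutions, and $\hat F$ the difference of the values of $F$ along them. The difference of the values of $q^i$ equals $\hat Z^i\cdot b^i$ for some $b^i\in\BMO$. Suppose that $\hat Y_t=0$, work on an interval $[t-\eps,t]$, and set
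$$
\Theta:=\max_i\,\sup_\tau\Big\|\E^{b^i}_\tau\int_\tau^t|\hat F|\dd u\Big\|_\infty .
$$
Then $|\hat Y^i|\le\Theta$, and It\^o's formula for $|\hat Y^i|^2$ gives $\E^{b^i}_\tau\int_\tau^t|\hat Z^i|^2\dd u\le2\Theta^2$. H\"older's inequality and the equivalence of the $\BMO$ norms yield
$$
\Theta\le C\eps\|\hat Y\|_\infty+C\eps^{1-\bar\alpha/2}\|\hat Z\|_{\BMO}\le C\eps^{1-\bar\alpha/2}\Theta ,
$$
where $C$ does not depend on $t$ or $\eps$. So $\Theta=0$ for small $\eps$, and uniqueness follows in finitely many steps. The last assertion now follows from Proposition \ref{pro:2.2}(ii).

(ii) We use the local existence theorem of Hu and Tang \cite{HT}, in the form given in \cite{FHT23}. Under (H1), for each $M$ there is $\eps>0$ such that, for each $t\le T$ and each $\F_t$-measurable terminal value bounded by $M$, a bounded solution exists on $[(t-\eps)^+,t]$. We apply it finitely many times, with $M$ equal to the assumed bound.

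(iii) Along a bounded solution, write $q^i(Z^i)=Z^i\cdot b^i$ with $b^i\in\BMO$. Then $Y^i_u=\E^{b^i}_u[Y^i_t+\int_u^tF^i\dd v]$ for $u\le t$. Hence $0\le m(s)-m(t)\le C(t-s)^{1-\bar\alpha/2}$ for $s\le t$, and $m$ is continuous. Put $R:=R_0\vee\|\xi\|_\infty$. If $\sum_{k<l}\Delta(N^kR)>T$, then $m$ cannot reach $N^lR$, and (ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3.1}]
All the generators concerned satisfy (H1). By Proposition \ref{pro:3.3}, it suffices to estimate a bounded solution on $[t_0,T]$. We use a consequence of Girsanov's theorem. Let $U$ be a bounded scalar process with $\dd U=-\Gamma\dd t+W\cdot\dd B$. Suppose that $\Gamma_t\le\varphi(t)+\zeta_t|W_t|$, where $\zeta\in\BMO$ and $\varphi$ is deterministic and bounded. Then
\begin{equation}\label{eq:3.4}
U_t\le\|U_T\|_\infty+\int_t^T\varphi(s)\dd s .
\end{equation}

(i) Let $\nu\in\ncal(g)$. The matrix $z':=z-\nu\nu^\top z$ satisfies $\nu^\top z'=0$, so
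$$
\nu\cdot g(z)\le\nu\cdot\big(g(z)-g(z')\big)\le\gamma|z|^{\alpha-1}|\nu^\top z| .
$$
Let $\bar m(t):=\sup_{u\ge t}\|Y_u\|_\infty$. Apply \eqref{eq:3.4} to $U=\nu\cdot Y$, for $\nu$ in a countable dense subset of $\ncal(g)$. By \eqref{eq:3.3},
$$
\kappa(g)\,\bar m(t)\le\|\xi\|_\infty+\int_t^T\ell(\bar m(s))\dd s ,
$$
and the integral is absent if $f=0$. Bihari's inequality gives the required bound.

(ii) By the compactness of $\Sph$, finitely many $\nu$ with $a(\nu)<0$ positively span $\R^n$. For each of them, \eqref{eq:3.1} with $\eps=-a(\nu)$ gives $\nu\cdot G\le C(1+|y|)$ when $\nu^\top z=0$. By (H1), for all $z$,
$$
\nu\cdot G(t,y,z)\le C(1+|y|)+C(1+|z|)|\nu^\top z| .
$$
We conclude as in (i).

(iii) The set $\ncal(g)$ lies in a closed half-plane bounded by a line through the origin, and its convex hull contains the origin. So it contains both unit vectors of that line. After a rotation, these are $\pm(1,0)$, and the argument of (i) gives $|Y^1|\le M:=\|\xi\|_\infty$.

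For $U:=\pm Y^2+(Y^1)^2$ we have $W=\pm Z^2+2Y^1Z^1$, so that $|Z|\le|W|+(1+2M)|Z^1|$. Since $\alpha<2$, Young's inequality gives
$$
\Gamma=\pm g^2(Z)+2Y^1g^1(Z)-|Z^1|^2\le\gamma(1+2M)|Z|^\alpha-|Z^1|^2\le C_M(1+|W|^\alpha).
$$
Now \eqref{eq:3.4} yields $|Y^2|\le M+M^2+C_MT$.
\end{proof}

\section{Necessity of the spanning conditions}
\label{sec:4}

The following theorem is the main result of the paper.

\begin{thm}\label{thm:4.1}
Let $g$ satisfy (H2) with $\alpha\in(1,2)$.

(i) The following assertions are equivalent:
\begin{enumerate}
\item[(a)] $\ncal(g)$ positively spans $\R^n$;
\item[(b)] $g+f$ is globally solvable for every $f$ satisfying (H3);
\item[(c)] there is a constant $C$ such that $|Y_0|\le C(1+\|\xi\|_\infty)$ for all bounded $\xi$ and all bounded solutions of BSDE$(\xi,g)$.
\end{enumerate}
In that case the smallest constant in (c) is $1/\kappa(g)$.

(ii) All generators which satisfy (H1) and have principal part $g$ are globally solvable if and only if $\{a<0\}$ positively spans $\R^n$. None of them is globally solvable if $\kappa(g)<0$.

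(iii) For $n=2$, the generator $g$ is globally solvable if and only if $\kappa(g)\ge0$.
\end{thm}

The non-existence statements come from the next theorem, which includes the quadratic case.

\begin{thm}\label{thm:4.2}
Let $g$ satisfy (H2) with $\alpha\in(1,2]$.

(i) If $\kappa(g)<0$, then every generator with principal part $g$ has an explosive terminal value.

(ii) If $\kappa(g)=0$, then $g+f$ has an explosive terminal value for some $f$ satisfying (H3). If moreover there are $e\in\Sph$ and $c_0,p>0$ with $a(\nu)\ge c_0(\nu\cdot e)^p$ for $\nu\cdot e>0$, then $f$ can be chosen uniformly Lipschitz in $y$.

(iii) If $\{a<0\}$ does not positively span $\R^n$, then there is a progressively measurable process $v$ with $|v|\le1$ such that the generator
\begin{equation}\label{eq:4.1}
g(z)+\frac{|z|^\alpha}{\sqrt{\ln(3+|z|)}}\,v_t
\end{equation}
has an explosive terminal value.
\end{thm}

\begin{rmk}\label{rmk:4.3}
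Estimate \eqref{eq:1.3}, with any constants, implies assertion (c). So it can hold for a system only if $\kappa(g)>0$. By Proposition \ref{pro:2.2}(ii), well-posedness for an explosive terminal value is not restored by passing to $\s^p$ or to the class of unbounded solutions used in \cite{FH}. For $\alpha=2$, the same proposition shows that the corresponding conditions on $g$ are necessary for existence and uniqueness to hold together on all subintervals.
\end{rmk}

We first specialize Proposition \ref{pro:2.3}. For $A\in(0,\gamma]$, put $\theta(A):=A^2/(16000\gamma^2)$.

\begin{pro}\label{pro:4.4}
Let $g$ satisfy (H2). Let $A\in(0,\gamma]$ and $\lambda\in[0,2\gamma]$, and let $\Sigma\subset\Sph$ be a closed set on which $a+\lambda\ge A$. Assume that $A\rho^{\alpha-1}\ge4$, and that
$$
|G(\omega,t,y,z)-g(z)|\le A\rho^\alpha/4\qquad\text{for }|y-c|\le2\rho,\ |z|\le2\rho .
$$
Then, with the generator $G+\lambda\rho^\alpha\nu$, the points $c+(\rho+s)\nu$ with $\nu\in\Sigma$ and $0\le s\le\theta(A)\rho$ can be steered into $D(c,\rho)$ within time $2\rho^{1-\alpha}/A$, with $\rho\le|Z|\le2\rho$.
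\end{pro}

\begin{proof}
Let $z_\nu/\rho$ be a Borel selection of maximizers in \eqref{eq:3.2}. Take $r:=\rho$, $\delta:=A/(8\gamma)$ and $V:=A\rho^\alpha/2$. Then $V\ge2r^2/\rho$ and $\delta^2/250=\theta(A)$. If $|z-z_\nu|\le\delta\rho$, then $|g(z)-g(z_\nu)|\le2\gamma\delta\rho^\alpha=A\rho^\alpha/4$. If also $|y-c|\le2\rho$, we get
$$
\nu\cdot(G+\lambda\rho^\alpha\nu)\ge\big(a(\nu)+\lambda-A/2\big)\rho^\alpha\ge V,\qquad|G+\lambda\rho^\alpha\nu|\le4\gamma\rho^\alpha=V/\delta .
$$
This is \eqref{eq:2.3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4.2}]
The three parts use the same chain of balls. Given $e\in\Sph$, $\eps\in(0,1/4]$ and $A\in(0,\gamma]$, put
$$
D^\eps_c:=D(ce,\eps c)\quad(c>0),\qquad N:=\Big\lceil\frac2{\eps\,\theta(A)}\Big\rceil,\qquad K:=\frac{2N}{A\eps^{\alpha-1}} .
$$
We pass from $D^\eps_{2R}$ to $D^\eps_R$ in $N$ steps, each from $D^\eps_{c+R/N}$ to $D^\eps_c$ with $R\le c<2R$. Points already in $D^\eps_c$ need no steering. Let $\rho:=\eps c$. By \eqref{eq:2.2}, any other point of $D^\eps_{c+R/N}$ has the form $ce+(\rho+s)\nu$ with
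\begin{equation}\label{eq:4.2}
0<s\le\frac RN(\nu\cdot e+\eps)\le\theta(A)\rho .
\end{equation}
In particular, $\nu\cdot e>-\eps$. The steps made with Proposition \ref{pro:4.4} take a total time of at most $KR^{1-\alpha}$. The condition $A\rho^{\alpha-1}\ge4$ holds in all steps as soon as $KR^{1-\alpha}\le1$.

(i) Let $e$ attain the minimum in \eqref{eq:3.3}, and fix $\eps<-\kappa(g)$. The compact set $\Sigma:=\{\nu\cdot e\ge-\eps\}$ does not meet $\ncal(g)$, so $A:=\min_\Sigma a>0$. On $D(ce,2\rho)$ we have $|y|\le(2+1/\eps)\rho$. By \eqref{eq:3.1}, Proposition \ref{pro:4.4} therefore applies with $\lambda=0$ to every step, once $R$ is large. Thus $D^\eps_{2^{k+1}}$ can be steered into $D^\eps_{2^k}$ within time $K2^{-k(\alpha-1)}$ for large $k$. Proposition \ref{pro:2.2}(i) gives the result.

(ii) There is $e\in\Sph$ such that $a>0$ on $\{\nu\cdot e>0\}$. Under the additional hypothesis we use the vector $e$ given there. For $\eps\in(0,1/4]$, take
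$$
\Sigma:=\{\nu\cdot e\ge\eps\},\qquad A:=\min_\Sigma a>0,
$$
and write $K(\eps)$ for the resulting constant $K$. We look for $f$ in the form $\ell(|y|)v_t$, where $\ell$ is positive, nondecreasing and locally Lipschitz. The process $v$, with $|v|\le1$, serves as a second control.

If $\nu\cdot e\ge\eps$ at the start of a step, we set $v=0$ and apply Proposition \ref{pro:4.4} with $G=g$ and $\lambda=0$. If $\nu\cdot e<\eps$, then $s\le2\eps R/N$ by \eqref{eq:4.2}, and we set $Z=0$ and $v=\nu$. Then $Y$ moves radially to $D^\eps_c$ at speed $\ell(|Y|)$, and $|Y|\ge(1-2\eps)c\ge R/2$ on the way. Hence, if $K(\eps)R^{1-\alpha}\le1$, the ball $D^\eps_{2R}$ can be steered into $D^\eps_R$ within time
\begin{equation}\label{eq:4.3}
K(\eps)R^{1-\alpha}+\frac{2\eps R}{\ell(R/2)} .
\end{equation}

Choose positive integers $k_2<k_3<\cdots$ with nondecreasing gaps and with $K(2^{-i})\le2^{k_i(\alpha-1)/2}$. For $k_i\le k<k_{i+1}$, put
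$$
\eps_k:=2^{-i},\qquad\Lambda_k:=k_{i+1}-k_i .
$$
Then $\sum1/\Lambda_k=\infty$ and $\sum\eps_k/\Lambda_k<\infty$. Define $\ell(2^{k-1}):=2^k\Lambda_k$, interpolate linearly, and let $\ell$ be constant to the left of the first node. Since $\int_{2^{k-2}}^{2^{k-1}}\dd r/\ell(r)\ge1/(4\Lambda_k)$, the function $f$ satisfies (H3).

Let $S_k:=D^{\eps_k}_{2^k}$. As $\eps_{k+1}\le\eps_k$, formula \eqref{eq:4.3} shows that $S_{k+1}$ can be steered into $S_k$ within time $2^{-k(\alpha-1)/2}+2\eps_k/\Lambda_k$. These times are summable. We now repeat the proof of Proposition \ref{pro:2.2}(i). On each $\Omega_j$ we let $v$ be the control just described, and we put $v=0$ before $T/2$ and after the last step. This defines $f$ and an explosive terminal value for $g+f$.

Under the additional hypothesis, $A\ge c_0\eps^p$, and so $K(\eps)\le C\eps^{-3p-2}$. For large $k$ we may then take $\eps_k:=k^{-2}$ and $\Lambda_k:=1$, which makes $\ell$ Lipschitz.

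(iii) There is $e\in\Sph$ such that $\nu\cdot e\le0$ whenever $a(\nu)<0$. By continuity, $a\ge0$ on $\{\nu\cdot e\ge0\}$. Since $a$ is $2\gamma$-Lipschitz, we have $a\ge-4\gamma\eps$ on $\Sigma:=\{\nu\cdot e\ge-\eps\}$. For $R=2^k$ with $k$ large, apply Proposition \ref{pro:4.4} to every step, with
$$
G=g,\qquad\eps=1/k,\qquad A=\gamma/k,\qquad\lambda=5\gamma/k .
$$
Here $K\le Ck^5$. Hence $D^{1/(k+1)}_{2^{k+1}}$ can be steered into $D^{1/k}_{2^k}$ within time $Ck^52^{-k(\alpha-1)}$, and these times are summable. During these steps $\rho\le|Z|\le2\rho\le2^{k+2}$. For large $k$, the added drift therefore satisfies
$$
|\lambda\rho^\alpha\nu|\le\frac{5\gamma}k|Z|^\alpha\le\frac{|Z|^\alpha}{\sqrt{\ln(3+|Z|)}} .
$$
So it equals the second term of \eqref{eq:4.1} for a suitable $v_t$ with $|v_t|\le1$. We conclude as in (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4.1}]
For $\alpha<2$, the generators $g+f$ and \eqref{eq:4.1} satisfy (H1), and \eqref{eq:4.1} has principal part $g$. Theorems \ref{thm:3.1} and \ref{thm:4.2} and Proposition \ref{pro:3.3}(i) thus give (ii), (iii) and the equivalence of (a) and (b). They also show that (a) implies (c) with $C=1/\kappa(g)$.

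It remains to prove that a constant $C$ as in (c) satisfies $C\ge1/\mu$ for every $\mu>\kappa(g)\vee0$. For $\mu\ge1$ this follows from constant solutions, so let $\mu<1$. Let $e$ attain the minimum in \eqref{eq:3.3}, and put $\Sigma:=\{\nu\cdot e\ge\mu\}$ and $A:=\min_\Sigma a>0$. Fix $\eps\in(0,1)$ and an integer $N\ge1/(\mu\eps\theta(A))$. For $R>0$ and $0\le j\le N$, let
$$
c_j:=\frac{j(1-\eps)R}{\mu N},\qquad\rho_j:=R-\mu c_j\ge\eps R,\qquad D_j:=D(c_je,\rho_j).
$$
By \eqref{eq:2.2}, a point of $D_{j+1}\setminus D_j$ has the form $c_je+(\rho_j+s)\nu$ with $\nu\cdot e>\mu$ and $s\le R/(\mu N)\le\theta(A)\rho_j$.

For large $R$, Proposition \ref{pro:4.4} steers $D_N$ into $D_0$ within time $2N(\eps R)^{1-\alpha}/A\le T$. Start from $c_Ne$ at time $0$, and set $Z=0$ after reaching $D_0$. This gives a bounded solution with $|Y_T|\le R$ and $|Y_0|=(1-\eps)R/\mu$. Let $R\to\infty$, and then $\eps\to0$.
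\end{proof}

\section{An extension to diagonal generators with a coupling}
\label{sec:5}

If $g^i$ depends on $z^i$ only, then $\ncal(g)$ contains the coordinate vectors and their opposites, so $\kappa(g)>0$. However, $a$ vanishes in these directions, and a lower order term depending on $z$ may still destroy solvability. In this section we find exactly how large such a term may be. We assume:
\begin{enumerate}
\item[(H4)] $\psi:[0,\infty)\to[0,\infty)$ is concave, nondecreasing and Lipschitz, with $\psi(0)=0<\psi(1)$.
\end{enumerate}

\begin{thm}\label{thm:5.1}
Let $\alpha\in(1,2]$ and let $\psi$ satisfy (H4). Consider the generators which satisfy (H1) and, for some $\gamma$,
\begin{equation}\label{eq:5.1}
|G^i(\omega,t,y,z)|\le\gamma\big(1+|y|+|z^i|^\alpha+\psi(|z|)\big),\qquad i=1,\dots,n .
\end{equation}
All of them are globally solvable if and only if
\begin{equation}\label{eq:5.2}
\int_1^\infty\frac{\dd r}{r^{\alpha-1}\psi(r)}=\infty .
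\end{equation}
If \eqref{eq:5.2} fails, then for $n=2$ and $d=1$ the generator
\begin{equation}\label{eq:5.3}
G^1(z)=-z^1|z^1|^{\alpha-1}+\psi(|z^2|),\qquad G^2(z)=z^2|z^2|^{\alpha-1}+\psi(|z^1|)
\end{equation}
is not globally solvable. Moreover, for some generator in the class and some bounded $\xi$, there is then no solution with $Y\in\bigcup_{p>1}\s^p$.
\end{thm}

\begin{rmk}\label{rmk:5.2}
For $\alpha=2$, condition \eqref{eq:5.2} holds for the bounded couplings of \cite{HT} and the logarithmic ones of \cite{TY}. It fails for $\psi(r)\sim(\ln r)^{1+\eps}$. In particular, the strictly quadratic assumption of \cite{FHT23} cannot be dropped, even for a Lipschitz coupling.
\end{rmk}

The counterexample lowers one coordinate at a time. The coupling lowers $Y^1$ when $Z^2$ is large, and the diagonal term keeps $Y^2$ confined in spite of its large volatility. Put
$$
w(r):=136\int_1^ru^{1-\alpha}\dd u .
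$$

\begin{pro}\label{pro:5.3}
Let $G$ be given by \eqref{eq:5.3}, where $\psi$ satisfies (H4) and is unbounded, and let $r$ be large enough. Let $\sigma$ be a stopping time, and let $Y_\sigma$ and $H\ge0$ be bounded and $\F_\sigma$-measurable, with $\sigma+68H/\psi(r)\le T$. Then there are a stopping time $\tau\le\sigma+68H/\psi(r)$ and bounded processes $Y,Z$ solving \eqref{eq:2.1} on $[\sigma,\tau]$, such that
$$
Y^1_\tau=Y^1_\sigma-H\qquad\text{and}\qquad|Y^2_\tau-Y^2_\sigma|\le w(r)+H/8 .
$$
The same holds with the two coordinates exchanged.
\end{pro}

\begin{proof}
Let $L$ be a Lipschitz constant of $\psi$, and set
$$
V:=\psi(r),\qquad p_0:=\frac V{r^\alpha},\qquad\lambda(p):=\Big(\frac V{p_0+|p|}\Big)^{1/\alpha}.
$$
For large $r$ we have $p_0\le1$, and $\lambda(p)^{\alpha-1}\ge1\vee32L$ for all $|p|\le16$. Let $p(x)$ solve
$$
p'=\frac V{34\,\lambda(p)^2}\Big(1-\frac{|p|}{16}\Big),\qquad p(0)=0,
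$$
and let $\phi(x):=\int_0^xp(u)\dd u$. The function $p$ is odd and increasing, with $|p|<16$. It reaches the value $8$ at a point not exceeding
$$
\frac{68}V\int_0^8\lambda(p)^2\dd p=68\alpha\int_{\lambda(8)}^ru^{1-\alpha}\dd u\le w(r).
$$
Therefore $\phi\in C^2(\R)$ satisfies
\begin{equation}\label{eq:5.4}
\phi(x)\ge8\big(|x|-w(r)\big)^+ .
\end{equation}

Write $X:=Y^2-Y^2_\sigma$, $p=p(X)$ and $\lambda=\lambda(p(X))$. We use the control
$$
Z^2=\varsigma\lambda,\qquad Z^1=-p\,\varsigma\lambda .
$$
The sign $\varsigma$ starts at $+1$ and is reversed each time $\varsigma p$ hits $-p_0/16$. Between two reversals, $X$ solves a stochastic differential equation with bounded Lipschitz coefficients and crosses an interval of fixed length. So the reversals do not accumulate, and the control is well defined and bounded.

The process $U:=Y^1+\phi(X)$ has no martingale part. We have $\dd U=-(\Gamma-\frac12p'(X)\lambda^2)\dd t$, where
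$$
\Gamma:=G^1+pG^2=\psi(\lambda)+\varsigma\,{\rm sgn}(p)\big(|p|^\alpha+|p|\big)\lambda^\alpha+p\,\psi(|p|\lambda).
$$
The last term is at most $16L|p|\lambda\le\frac12|p|\lambda^\alpha$ in absolute value, and $|p|\lambda^\alpha=V|p|/(p_0+|p|)$. We distinguish two cases.
\begin{itemize}
\item If $|p|>p_0/16$, then $\varsigma p>0$, and $\Gamma\ge\frac12|p|\lambda^\alpha\ge V/34$.
\item If $|p|\le p_0/16$, then $\lambda\ge r/2$, so $\psi(\lambda)\ge V/2$ by concavity. Also $|p|^\alpha\le|p|$ and $|p|\lambda^\alpha\le V/17$. Hence $\Gamma\ge V/2-5V/34\ge V/34$.
\end{itemize}
Since $\frac12p'\lambda^2\le V/68$, we conclude that
$$
Y^1_t+\phi(X_t)\le Y^1_\sigma-V(t-\sigma)/68 .
$$
Thus $Y^1$ hits $Y^1_\sigma-H$ at a time $\tau\le\sigma+68H/V$. On $[\sigma,\tau]$ we have $Y^1\le Y^1_\sigma$ and $\phi(X)\le H$, and \eqref{eq:5.4} gives the bound on $X$.

Finally, the system is invariant under exchanging the coordinates and replacing $B$ with $-B$.
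\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:5.1}]
\emph{Necessity.} Suppose that \eqref{eq:5.2} fails. Then $\psi$ is unbounded. For large $k$, define $r_k$ by $w(r_k)=2^{k-2}$, and let
$$
S_k:=\big\{y\in\R^2:\ |y^1-2^k|\le2^{k-1},\ y^2=2^k\big\}.
$$
Starting in $S_{k+1}$, apply Proposition \ref{pro:5.3} with $r=r_k$ to lower $Y^1$ to $2^k$. Here $0\le H\le2^{k+1}$, so $Y^2$ moves by at most $2^{k-1}$. Next lower $Y^2$ to $2^k$. Again $0\le H\le2^{k+1}$, so $Y^1$ moves by at most $2^{k-1}$.

Since $2^k=8(w(r_k)-w(r_{k-1}))$, the set $S_{k+1}$ has been steered into $S_k$ within time
$$
\frac{272\cdot2^k}{\psi(r_k)}\le C\int_{r_{k-1}}^{r_k}\frac{\dd u}{u^{\alpha-1}\psi(u)} .
$$
These times are summable. By Propositions \ref{pro:2.2}(i) and \ref{pro:3.3}(i), the generator \eqref{eq:5.3} is not globally solvable. The truncation in Proposition \ref{pro:2.2}(iii) preserves (H1) and \eqref{eq:5.1}, which proves the last assertion of the theorem. For general $n$ and $d$, apply \eqref{eq:5.3} to the first column of $z$, and put $G^i=0$ for $i\ge3$.

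\emph{Sufficiency.} We verify the hypothesis of Proposition \ref{pro:3.3}(iii) with $N=2$. Consider a bounded solution with $m(t)=R\ge1$ and $m(s)=2R$, and let $\delta:=t-s$. The constants below depend only on $n,T,\alpha,\gamma$ and $\psi$.

Fix $i$. By \eqref{eq:5.1}, along the solution we can write $G^i=Z^i\cdot b+\tilde G^i$ on $[s,t]$, where
$$
|b|\le\gamma|Z^i|^{\alpha-1}\qquad\text{and}\qquad|\tilde G^i|\le C\big(R+\psi(|Z|)\big).
$$
Put $b=0$ outside $[s,t]$. Under $\PP^b$, the generator of $Y^j$ is $\tilde G^j:=G^j-Z^j\cdot b$. Since $\psi$ has at most linear growth,
$$
|\tilde G^i|\le C(R+|Z|),\qquad|\tilde G^j|\le C\big(R+|Z|+|Z^j|^\alpha+|Z^i|^\alpha\big).
$$
For $u\in[s,t]$, abbreviate $\langle\zeta\rangle:=\E^b_u\int_u^t\zeta_v\dd v$. We claim that
\begin{equation}\label{eq:5.5}
\langle|Z|^2\rangle\le C\big(Rr+\delta r^2\big),\qquad\text{where }r=r(R):=\begin{cases}R^{1/(2-\alpha)},&\alpha<2,\\ e^{C_1R},&\alpha=2,\end{cases}
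\end{equation}
for a suitable constant $C_1$.

For $\alpha<2$, It\^o's formula for $|Y|^2$ gives $\langle|Z|^2\rangle\le CR^2+CR\langle|Z|^\alpha\rangle$. The claim follows from $CR|Z|^\alpha\le\frac12|Z|^2+C'r^2$ and $R\le r$.

For $\alpha=2$, apply It\^o's formula to $|Y^i|^2$, and to $\sum_j\cosh(KY^j)$ with a large constant $K$. This gives
$$
\langle|Z^i|^2\rangle\le CR^2+CR\langle|Z|\rangle,\qquad\langle|Z|^2\rangle\le e^{CR}\big(1+\langle|Z|\rangle+\langle|Z^i|^2\rangle\big).
$$
Hence $\langle|Z|^2\rangle\le e^{CR}(1+\langle|Z|\rangle)$, and Young's inequality yields $\langle|Z|^2\rangle\le e^{C_1R}$. This proves \eqref{eq:5.5}.

By concavity, $\psi(x)\le\psi(r)(1+x/r)$ for all $x\ge0$. The Cauchy--Schwarz inequality, \eqref{eq:5.5} and $\psi(r)\le Cr$ then give
$$
\langle\psi(|Z|)\rangle\le C\psi(r)\Big(\delta+\sqrt{\delta R/r}\Big)\le C\delta\psi(r)+C\sqrt{R\,\delta\psi(r)} .
$$
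Now $|Y^i_u|\le R+\langle|\tilde G^i|\rangle$. Taking the supremum over $i$, $u$ and $\omega$, we obtain
$$
R\le C\delta\big(R+\psi(r)\big)+C\sqrt{R\,\delta\psi(r)} .
$$
Therefore $\delta\ge\Delta(R):=C^{-1}\min\{1,R/\psi(r(R))\}$.

The substitution $r=r(R)$ turns \eqref{eq:5.2} into $\int^\infty\dd R/\psi(r(R))=\infty$. As $\psi(r(\cdot))$ is nondecreasing, this implies $\sum_k\Delta(2^kR)=\infty$ for every $R\ge1$.
\end{proof}

\section{A sharp growth condition for generators without structure}
\label{sec:6}

We now ask how fast $G$ may grow if nothing is assumed about its direction.
\begin{enumerate}
\item[(H5)] $h$ is continuous, concave and nondecreasing on $[0,\infty)$, and $1\le h(r)\le C(1+r)^\beta$ for some $\beta\in(0,1)$.
\end{enumerate}

\begin{thm}\label{thm:6.1}
Let $h$ satisfy (H5). Consider the generators which satisfy (H1) and, for some $\gamma$,
$$
|G(\omega,t,y,z)|\le\gamma\big(1+|y|+|z|h(|z|)\big).
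$$
All of them are globally solvable if and only if
\begin{equation}\label{eq:6.1}
\int_1^\infty\frac{\dd r}{r\,h(r)^2}=\infty .
\end{equation}
If \eqref{eq:6.1} fails, then for some generator in the class and some bounded $\xi$, there is no solution with $Y\in\bigcup_{p>1}\s^p$.
\end{thm}

\begin{rmk}\label{rmk:6.2}
The growth $|z|(\ln|z|)^\lambda$ thus guarantees solvability of systems exactly when $\lambda\le1/2$, which is the exponent reached in \cite{BEH}.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:6.1}]
Assume \eqref{eq:6.1}, and let $N:=2\sqrt n$ and $\mu:=2/(1-\beta)$. Consider a bounded solution with $m(t)=R\ge1$ and $m(s)=NR$. For $u\in[s,t]$, It\^o's formula gives
$$
|Y_u|^2\le nR^2+\E_u\int_u^t\big(CR^2+CR|Z|h(|Z|)-|Z|^2\big)\dd v .
$$
For large $R$, the function $x\mapsto CRxh(x)-x^2$ is nonpositive for $x\ge R^\mu$, and is at most $C^2R^2h(R^\mu)^2$ for $x\le R^\mu$. Hence $3nR^2\le C(t-s)R^2h(R^\mu)^2$. By \eqref{eq:6.1} and the monotonicity of $h$, we have $\sum_kh(N^{k\mu}R^\mu)^{-2}=\infty$. So Proposition \ref{pro:3.3}(iii) applies.

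Suppose now that \eqref{eq:6.1} fails, so that $h$ is unbounded. It suffices to treat $n=2$ and $d=1$. Let $J$ be the rotation of $\R^2$ by a right angle, and let
$$
G(z):=h(|z|)Jz .
$$
This generator satisfies (H1), because $rh'(r)\le h(r)$.

For large $\rho$, put $r:=\rho h(\rho)/4\ge\rho$, $z_\nu:=rJ^{-1}\nu$, $V:=rh(r)/2$ and $\delta:=1/4$. Then $V\ge2r^2/\rho$. If $|z-z_\nu|\le r/4$, then concavity gives $\frac34h(r)\le h(|z|)\le\frac54h(r)$, and so
$$
\nu\cdot G(z)\ge\tfrac9{16}rh(r)\ge V,\qquad|G(z)|\le\tfrac{25}{16}rh(r)\le4V .
$$
By Proposition \ref{pro:2.3} with $\Sigma=\Sph$, the ball $D(0,\frac{4001}{4000}\rho)$ can be steered into $D(0,\rho)$ within time $\rho/V\le8/h(\rho)^2$. These times are summable along a geometric sequence of radii. Propositions \ref{pro:2.2} and \ref{pro:3.3}(i) complete the proof.
\end{proof}

\section{Application to isotropic and cyclic systems}
\label{sec:7}

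Computing the index is a finite-dimensional problem. We do it for the closest vector analogues of the model generator $|z|^\alpha$ of \cite{FH}.

\begin{thm}\label{thm:7.1}
Let $\alpha\in(1,2)$.

(i) Let $n=2$, and let $g$ satisfy (H2) and $g(zO)=g(z)$ for all orthogonal $d\times d$ matrices $O$. Then $g$ is globally solvable. This applies to $g^i(z)=c_{i1}|z^1|^\alpha+c_{i2}|z^2|^\alpha$ with arbitrary real coefficients.

(ii) Let $g^i(z):=|z^{i+1}|^\alpha$, with indices modulo $n$. For $n=2$, the generator $g$ is globally solvable, but $g+f$ is not for some $f(\omega,t,y)$ which is uniformly Lipschitz in $y$. For $n\ge3$, the generator $g$ is not globally solvable.
\end{thm}

\begin{proof}
(i) The matrices admitted in \eqref{eq:3.2} are $(J\nu)u^\top$, where $u$ is a unit vector of $\R^d$. They are the same for $\nu$ and $-\nu$, and $g$ is constant on them. Hence $a(-\nu)=-a(\nu)$. By continuity, $a$ vanishes at two opposite points. So $\kappa(g)\ge0$, and Theorem \ref{thm:4.1}(iii) applies.

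(ii) Let $e:=(1,\dots,1)/\sqrt n$. For $n=2$, we find $a(\nu)=\nu_1|\nu_1|^\alpha+\nu_2|\nu_2|^\alpha$. This function has the sign of $\nu\cdot e$, and its zeros on the circle are simple. Thus $\kappa(g)=0$, and $a(\nu)\ge c_0\,\nu\cdot e$ for $\nu\cdot e>0$. The claims follow from (i), Theorem \ref{thm:4.2}(ii) and Proposition \ref{pro:3.3}(i).

Let $n\ge3$ and $\nu\cdot e\ge0$. We show that $a(\nu)>0$, using matrices $z$ with a single nonzero column $\zeta\perp\nu$. For these, $\nu\cdot g(z)=\sum_i\nu_i|\zeta_{i+1}|^\alpha$.

If $\nu$ has two positive entries $\nu_i$ and $\nu_j$, take a nonzero $\zeta\perp\nu$ supported on $\{i+1,j+1\}$. Then the sum is positive. Otherwise $\nu$ has exactly one positive entry, say $\nu_1$, and $|\nu_2|+|\nu_n|\le\nu_1$. For $\zeta:=(-\nu_2,\nu_1,0,\dots,0)$, the sum equals
$$
\nu_1^{1+\alpha}-|\nu_n||\nu_2|^\alpha>0 .
$$
The compact set $\ncal(g)$ therefore lies in $\{\nu\cdot e<0\}$. Hence $\kappa(g)<0$, and Theorem \ref{thm:4.1}(ii) applies.
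\end{proof}

\begin{rmk}\label{rmk:7.2}
The components of the cyclic generator are convex and nonnegative, so the convexity assumption of the scalar theory does not help for systems.

Three questions are not settled here. First, for $n\ge3$ and $\kappa(g)=0$, the index does not decide whether the unperturbed generator $g$ is globally solvable. Indeed, append a third equation with zero generator either to the cyclic system with $n=2$ or to the system with generator $|z|^{\alpha-1}Jz$ and $d=1$. By Theorem \ref{thm:4.1}, both enlarged systems have index zero, and only the first is globally solvable. Secondly, for general quadratic systems we have proved only the necessity of the spanning conditions. Thirdly, our explosive terminal values are path-dependent, and the criteria may be different for terminal values which are functions of $B_T$.
\end{rmk}

\end{document}
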